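\documentclass{article}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}

\begin{document}

\title{{\bf Rooted shallow clique minors in uniquely colorable graphs: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \noindent
  Let $G$ be a graph that has no three pairwise nonadjacent vertices and only one partition into $\chi(G)$ color classes.
  {\sc Kriesell} proved that any choice of one vertex from each class roots a clique minor whose branch sets have at most two vertices.
  His proof decomposes the complement of $G$ by means of {\sc Kotzig}'s theorem on unique perfect matchings.
  We give a self-contained proof of less than a page, which finds the branch sets greedily, one or two at a time.
  It applies to all uniquely colorable graphs whose color classes have at most two vertices.
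\end{abstract}

\section{Introduction}

We consider finite simple graphs, and write $G(X)$ for the subgraph of $G$ induced by $X \subseteq V(G)$.
A set $X$ is an {\em anticlique} if $G(X)$ has no edges, and an {\em antitriangle} if, in addition, $|X|=3$.
By a {\em coloring} we mean a partition of $V(G)$ into anticliques, its {\em classes}; the least size of a coloring is $\chi(G)$.
Call $X$ {\em connected} if $G(X)$ is connected, and call two disjoint sets {\em adjacent} if some edge joins them.
A family of disjoint nonempty connected sets, any two of them adjacent, is a {\em clique minor}.
It is {\em shallow} if none of its members has more than two vertices.
The maximum sizes of a clique minor and of a shallow clique minor of $G$ are denoted by $h(G)$ and $s(G)$.
A set $T$ is a {\em transversal} of a family of disjoint sets, and the family is {\em traversed} by $T$,
if $T$ consists of exactly one element from each member. Such a family has size $|T|$.

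The inequality $h(G) \geq \chi(G)$ was conjectured by {\sc Hadwiger} \cite{Hadwiger1943},
and $s(G) \geq |V(G)|/2$ for graphs without antitriangles by {\sc Seymour} (see \cite{Blasiak2007}).
A recent preprint \cite{OpenAI2026} presents graphs without antitriangles for which $h(G)<\chi(G)$.
{\sc Kriesell} \cite{Kriesell2017} studied both conjectures for {\em uniquely colorable} graphs,
those with just one coloring of size $\chi(G)$. Our subject is his main theorem.

\begin{theorem} {\rm \cite[Theorem 4]{Kriesell2017}}
  \label{T1}
  Let $G$ be a uniquely colorable graph without antitriangles, and let $T$ be any transversal of its coloring of size $\chi(G)$.
  Then $T$ traverses a shallow clique minor of $G$ of size $\chi(G)$.
\end{theorem}

Since the classes have at most two vertices, this gives $s(G) \geq \chi(G) \geq |V(G)|/2$, which is \cite[Theorem 3]{Kriesell2017}.

The only earlier proof of Theorem \ref{T1} that I know of is the original one.
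It applies {\sc Kotzig}'s theorem \cite{Kotzig1959}, that a unique perfect matching contains a bridge,
again and again to cut the complement of $G$ into balanced pieces.
Branch sets are built inside the pieces, and the vertices of $T$ left over are accommodated by shifting partners along a chain of ``special'' pieces.
A case analysis then verifies the adjacencies.
The proof given here needs none of these steps. It picks two vertices of $T$ by one simple rule,
lets them exchange the other vertices of their classes, and applies induction.

It also uses less of the hypothesis. As in \cite{Kriesell2017}, a {\em Kempe-coloring} is a coloring in which the union of every two classes is connected.

\begin{theorem}
  \label{T2}
  Let $\mathfrak{C}$ be a Kempe-coloring of $G$ whose classes have at most two vertices, and let $T$ be a transversal of $\mathfrak{C}$
  that traverses no other coloring of $G$. Then $T$ traverses a shallow clique minor of $G$.
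\end{theorem}

To deduce Theorem \ref{T1}, let $\mathfrak{C}$ be the unique coloring of size $\chi(G)$. Its classes have at most two vertices,
and any coloring traversed by $T$ has size $\chi(G)$ and so equals $\mathfrak{C}$.
If $G(A \cup B)$ were disconnected for two classes $A,B$, then interchanging the two colors on one of its components
would give a second partition into at most $\chi(G)$ anticliques. So $\mathfrak{C}$ is a Kempe-coloring, and Theorem \ref{T2} applies.

The absence of antitriangles served only to bound the size of the classes, and it is a stronger condition than that bound.
For example, take a clique $v_1,\dots,v_k$ and an anticlique $t_1,\dots,t_k$, and join $t_i$ to $v_j$ whenever $i \neq j$.
This graph is uniquely colorable, with classes $\{t_i,v_i\}$.

The second result of \cite{Kriesell2017} is independent of Theorem \ref{T1}. It yields {\sc Hadwiger}'s inequality for
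uniquely colorable graphs with $\chi(G) \leq 6$ without appeal to the four-color-theorem.

\begin{theorem} {\rm \cite[Theorem 2]{Kriesell2017}}
  \label{T3}
  Every graph with a Kempe-coloring of size $k \leq 6$ has a clique minor of size $k$.
\end{theorem}

It was derived there from the work of {\sc Fabila-Monroy} and {\sc Wood} on rooted $K_4$-minors \cite{FabilaMonroyWood2013}.
Later, {\sc Kriesell} \cite{Kriesell2021} reached $k \leq 10$ by counting edges and applying
the extremal theorem of {\sc Song} and {\sc Thomas} for $K_9$-minors \cite{SongThomas2006}.
For completeness we record that, for $k \leq 6$, this method can be made self-contained in a few lines. No new idea is claimed for that part.

Section \ref{S2} contains the proof of Theorem \ref{T2}, and Section \ref{S3} that of Theorem \ref{T3}.
Section \ref{S4} discusses the hypotheses and states two problems.

\section{Unique colorings and shallow clique minors}
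\label{S2}

Let $G$, $\mathfrak{C}$, and $T$ be as in Theorem \ref{T2}. Let $U$ be the set of vertices of $T$ whose class has size $2$.
For $x \in U$ we write this class as $\{x,x'\}$, and for $X \subseteq U$ we put $X':=\{x':\,x \in X\}$.

Uniqueness enters only through the following lemma. It is a form of the well-known fact
that a bipartite graph with a unique perfect matching has a vertex of degree $1$ on each side
(see \cite{GolumbicHirstLewenstein2001} for background).

\begin{lemma}
  \label{L1}
  Every nonempty $X \subseteq U$ contains a vertex $x$ such that $x'$ is adjacent to all vertices of $X \setminus \{x\}$.
\end{lemma}

{\bf Proof.}
Otherwise choose, for each $x \in X$, a vertex $f(x) \in X \setminus \{x\}$ nonadjacent to $x'$.
As $X$ is finite, $f$ permutes some nonempty set $Z \subseteq X$.
Replacing the class $\{z,z'\}$ by $\{f(z),z'\}$ for every $z \in Z$ gives a coloring that is traversed by $T$
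and differs from $\mathfrak{C}$, a contradiction.
\hspace*{\fill}$\Box$

{\bf Proof of Theorem \ref{T2}.}
We show by induction on $|X|$ that, for every $X \subseteq U$, the graph $G(X \cup X')$ has a shallow clique minor $\mathfrak{K}_X$ traversed by $X$.
Put $\mathfrak{K}_\emptyset:=\emptyset$.
For $X \neq \emptyset$, take $x \in X$ as in Lemma \ref{L1}, and let $Y$ be the set of vertices in $X \setminus \{x\}$ that are nonadjacent to $x$.
If $Y$ is empty, then $\mathfrak{K}_X:=\mathfrak{K}_{X \setminus \{x\}} \cup \{\{x\}\}$ will do.

Otherwise, apply Lemma \ref{L1} to $Y$ to get $y \in Y$ with $y'$ adjacent to all of $Y \setminus \{y\}$.
The graph $G(\{x,x',y,y'\})$ is connected, so it has at least three edges.
As $xx'$, $yy'$, and $xy$ are missing, $xy'$, $x'y$, and $x'y'$ are all present. Hence
\[ A:=\{x,y'\} \quad \mbox{and} \quad B:=\{y,x'\} \]
are connected and adjacent to each other.
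Every $z \in X \setminus \{x,y\}$ has the neighbor $x'$ in $B$.
It also has a neighbor in $A$, namely $x$ if $z \notin Y$, and $y'$ if $z \in Y$.
Each member of $\mathfrak{K}_{X \setminus \{x,y\}}$ contains such a vertex $z$ and is disjoint from $A \cup B$.
So $\mathfrak{K}_X:=\mathfrak{K}_{X \setminus \{x,y\}} \cup \{A,B\}$ is as required, and the induction is complete.

Finally, a vertex $t \in T \setminus U$ forms a class by itself.
Since $\{t\} \cup D$ is connected for every other class $D$, the vertex $t$ is adjacent to all other vertices of $G$.
Thus $\mathfrak{K}_U \cup \{\{t\}:\,t \in T \setminus U\}$ is a shallow clique minor traversed by $T$.
\hspace*{\fill}$\Box$

Pairs of branch sets of the form $\{x,y'\},\{y,x'\}$ already occur in \cite{Kriesell2017}, for classes on opposite sides of a bridge of the complement,
and {\sc Kriesell} and {\sc Mohr} \cite{KriesellMohr2019} consider branch sets $\{x,f(x)'\}$ for permutations $f$.
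Splitting off pairwise adjacent edges that dominate the remaining vertices is a standard reduction for graphs without antitriangles
\cite{PlummerStiebitzToft2003}.
What shortens the proof is that, in the rooted setting, $A$ and $B$ need only dominate the remaining vertices of $T$,
and two nested applications of Lemma \ref{L1} achieve this.

\section{Kempe-colorings with at most six classes}
\label{S3}

Here we use the classical edge bound for $K_5$-minors (see {\sc Mader} \cite{Mader1968}), and include its standard proof.

\begin{lemma}
  \label{L2}
  A graph with $n \geq 4$ vertices and at least $3n-5$ edges has a clique minor of size $5$.
\end{lemma}

{\bf Proof.}
Take a counterexample $G$ with $|V(G)|+|E(G)|$ minimum. Then $n \geq 5$, since four vertices span at most six edges.
By minimality, $G$ has exactly $3n-5$ edges and no isolated vertex.
Moreover, every edge lies in at least three triangles, as otherwise contracting it would lose at most three edges and give a smaller counterexample.
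Some vertex $v$ has degree at most $5$, and its neighborhood induces a graph of minimum degree at least $3$.
If this graph has four vertices, then they form a clique of size $5$ with $v$.
Otherwise its vertices can be named $a,b,c,d,e$ so that all pairs except possibly $ab$ and $cd$ are edges,
and $\{\{a,c\},\{b\},\{d\},\{e\},\{v\}\}$ is a clique minor. Both cases contradict the choice of $G$.
\hspace*{\fill}$\Box$

{\bf Proof of Theorem \ref{T3}.}
Adding a vertex adjacent to all others, as a new class, preserves the property of being a Kempe-coloring and raises $h(G)$ by at most $1$.
So we may assume $k=6$. Let $D_1,\dots,D_6$ be the classes. Each vertex has a neighbor in every class but its own.
Let $x$ be a leaf of a spanning tree of $G(D_5 \cup D_6)$, say $x \in D_5$, and put $W:=D_1 \cup \dots \cup D_4$.
The number of edges of $G(W \cup \{x\})$ is at least
\[ 4+\sum_{1 \leq i<j \leq 4} (|D_i|+|D_j|-1) \;=\; 3(|W|+1)-5, \]
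so this graph has a clique minor of size $5$ by Lemma \ref{L2}.
All its vertices have neighbors in $D_6$, and hence the connected set $(D_5 \cup D_6) \setminus \{x\}$ can be added as a sixth member.
\hspace*{\fill}$\Box$

\section{Open problems}
\label{S4}

The condition that $T$ traverses no other coloring cannot be omitted from Theorem \ref{T2}.
A random construction, found independently in \cite{Reed1993,BoehmeKostochkaThomason2010,BonamyEtAl2021},
gives graphs with a Kempe-coloring consisting of $k$ classes of size $2$ and with $h(G) \leq (2/3+o(1))k$.
These colorings are far from optimal, so they do not answer the following question from \cite{Kriesell2017}.

\begin{problem}
  \label{P1}
  Let $G$ be a graph without antitriangles. Does every transversal of a Kempe-coloring of size $\chi(G)$ traverse a shallow clique minor?
\end{problem}

The argument of Section \ref{S2} does not settle this, because Lemma \ref{L1} may fail.
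In the complement of a cycle of length $6$, a perfect matching of the cycle is a Kempe-coloring of size $3$,
and the conclusion of the lemma is false when $X=T$ is one of the two triangles.

In another direction, one may keep unique colorability and allow larger classes.
Shallow minors can then no longer be expected, as the two ends of a path on six vertices show.
The following is the next case of the general rooted question discussed in \cite{KriesellMohr2019}; I do not know the answer.

\begin{problem}
  \label{P2}
  Let $G$ be uniquely colorable, with classes of at most three vertices. Does every transversal of its coloring of size $\chi(G)$ traverse a clique minor?
\end{problem}

\end{document}
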